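\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\din}{\deg_{\rm in}}
\newcommand{\dcr}{\deg_{\rm cr}}
\newcommand{\Nin}{N_{\rm in}}

\begin{document}
\title{\bf\Large The generalized Erd\H{o}s--Rademacher problem\\ for large covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How few triangles can an $n$-vertex graph with $\fl{n^2/4}+t$ edges have, if at least $s$ vertices are needed to meet all of them? Liu and Mubayi, and independently Balogh and Clemen, answered this for fixed $s>t$ and large $n$. We give the exact answer, for large $n$, in the whole range $1\le t<s<n/2$. For $n/2\le s\le(1-\varepsilon)n$ and $t<s$ we give the exact answer for all but $O(\sqrt n)$ values of $s$, and the answer up to $O(n)$ for the others.

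We also solve the problem asymptotically for cliques of any fixed size, for every $t$ and every $s$ with $n-s\to\infty$.
\end{abstract}

\section{Introduction}
By Mantel's theorem \cite{M07}, an $n$-vertex graph with $\fl{n^2/4}+t$ edges, $t\ge1$, has a triangle. The number of triangles is in fact at least $t\fl{n/2}$. This is due to Rademacher for $t=1$, to Erd\H{o}s \cite{E62} for $t\le cn$, and to Lov\'asz and Simonovits \cite{LS75} for all $t<n/2$. For larger $t$ and larger cliques the minimum is known asymptotically \cite{LS83,R08,N11,R16}, and for triangles it is known exactly when the edge density is bounded away from $1$ \cite{LPS20}.

Let $N_k(G)$ be the number of copies of $K_k$ in a graph $G$, and let $\tau_k(G)$ be the least number of vertices meeting all of them. Let $T_r(n)$ be the Tur\'an graph and $t_r(n)$ its number of edges. For $s,t\ge1$ put
\[
f_k(n,s,t)=\min\{N_k(G):\ v(G)=n,\ e(G)=t_{k-1}(n)+t,\ \tau_k(G)\ge s\}.
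\]
The case $s=1$ is the classical Erd\H{o}s--Rademacher problem. Xiao and Katona \cite{XK21} introduced the covering condition, proved that $f_3(n,2,1)=n-2$, and asked for the value when $s>t$. To state the known answer, let
\[
\mu(a)=a(n-a)+s-t_2(n)-t,\qquad n^+=\max\{a\in\mathbb Z:\mu(a)\ge0\}.
\]

\begin{thm}[Liu and Mubayi \cite{LM22}, Balogh and Clemen \cite{BC23}]\label{thm-known}
If $s>t\ge1$ are fixed and $n$ is large, then $f_3(n,s,t)=s(n-n^+)-\mu(n^+)$.
\end{thm}

Both papers remark that $s$ may be allowed to grow. Liu and Mubayi state, without giving the proof, that $s\sqrt{s-t}<\xi n$ suffices for a small constant $\xi$. Balogh and Clemen note that their proof allows $s$ to be linear in $n$, but that their method does not reach the entire range. Spectral analogues have since been obtained \cite{LFP24,FLLM25}, but we know of no further progress on the range of $s$.

We determine $f_3(n,s,t)$ for all $t<s<n/2$, and for almost all larger $s$. The formula of Theorem~\ref{thm-known} holds for $s\le n^+/2$, which is about $n/4$. A second formula takes over from there, and a third one from $s=n/2$. We also find the asymptotics of $f_k(n,s,t)$ whenever $n-s\to\infty$.

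\subsection{Triangles for $s<n/2$}
Take $K_{a,n-a}$ with $\ce{n/2}\le a\le n^+$ and add $s$ disjoint edges, as many as possible of them inside the larger part. To reach $t_2(n)+t$ edges we must delete $\mu(a)$ edges between the parts. Constructions of this kind go back to \cite{XK21,LM22,BC23}. If $2s\le a$, then a deletion can destroy one triangle. If $2s>a$, then both parts receive new edges and a deletion can destroy two triangles, which leaves
\[
P(a)=s(n-a)+(s-\fl{a/2})(2a-n)-2\mu(a)
\]
triangles. Define
\[
h(n,s,t)=\begin{cases}
s(n-n^+)-\mu(n^+)&\text{if }2s\le n^+,\\
\min\{P(a):\ce{n/2}\le a\le n^+\}&\text{if }2s>n^+.
\end{cases}
\]
Call $(n,s,t)$ \emph{exceptional} if $s=\ce{n/2}-1$ and either $n\equiv2\pmod4$ and $t=1$, or $n\equiv3\pmod 4$ and $t\in\{1,2\}$.

\begin{thm}\label{thm-main}
There is an absolute constant $n_0$ such that for all $n\ge n_0$ and all $1\le t<s<n/2$,
\[
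f_3(n,s,t)=\begin{cases}h(n,s,t)-1&\text{if $(n,s,t)$ is exceptional},\\ h(n,s,t)&\text{otherwise.}\end{cases}
\]
Moreover, if $s\le n/2-3$, then every extremal graph arises from a complete bipartite graph by adding $s$ disjoint edges inside the parts and deleting some edges between the parts.
\end{thm}

For example, if $t=1$ and $s/n\to\gamma\in(0,1/2)$, then the minimum is
\[
sn/2-(1+o(1))\min\{s,\,n/2-s\}\sqrt s.
\]

\subsection{Triangles for $s\ge n/2$}
In this range the matching is replaced by a union of cliques. Write
\[
n-s=2p+\iota\quad(\iota\in\{0,1\}),\qquad n-\iota=2pq+\ell\quad(0\le\ell<2p),
\]
so that $q\ge2$. Let $H$ be the disjoint union of $\ell$ copies of $K_{q+1}$, $2p-\ell$ copies of $K_q$ and $\iota$ isolated vertices. Then
\[
x_0:=e(H)=q(n-\iota)-2p\binom{q+1}2\ge s,\qquad N_3(H)=\binom q2(n-\iota)-4p\binom{q+1}3 .
\]
For $1\le t\le x_0$, let $a_0$ be the largest integer with $a_0(n-a_0)\ge t_2(n)+t-x_0$, and put
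\[
\Phi(n,s,t)=2q\,(t_2(n)+t-x_0)-\binom{q+1}2pn-\iota qa_0+N_3(H).
\]

\begin{thm}\label{thm-large}
For every $\varepsilon>0$ there are $C$ and $n_1$ such that the following holds for $n\ge n_1$, $n/2\le s\le(1-\varepsilon)n$ and $1\le t\le x_0$. We have $|f_3(n,s,t)-\Phi(n,s,t)|\le Cn$. If in addition
\begin{equation}\label{eq-generic}
C\sqrt n\le\ell\le 2p-C\sqrt n,
\end{equation}
then $f_3(n,s,t)=\Phi(n,s,t)$, and every extremal graph has a bipartition in which the edges inside the parts form a copy of $H$.
\end{thm}

Condition \eqref{eq-generic} can fail only if $s$ is within $O_\varepsilon(\sqrt n)$ of one of the numbers $n/2,\,2n/3,\,3n/4,\dots$. So it excludes $O_\varepsilon(\sqrt n)$ values of $s$. The constructions for Theorems~\ref{thm-main} and~\ref{thm-large} have covering number exactly $s$. Hence both theorems also hold with the condition $\tau_3(G)=s$ used in \cite{LM22}.

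\subsection{$k$-cliques}
Let $\bar t(n,\alpha)=\binom n2-t_\alpha(n)$. By Tur\'an's theorem \cite{T41}, this is the least number of edges in an $n$-vertex graph with independence number at most $\alpha$. Note that $\bar t(n,n-s)=s$ for $s\le n/2$. Our last result says that the edge condition and the covering condition do not interact to first order.

\begin{thm}\label{thm-cliques}
Fix $k\ge3$. Let $s=s(n)$ and $t=t(n)\le\binom n2-t_{k-1}(n)$ be positive integers with $n-s\to\infty$. Then
\[
f_k(n,s,t)=(1+o(1))\max\Big\{f_k(n,1,t),\ \bar t(n,n-s)\Big(\frac n{k-1}\Big)^{k-2}\Big\}.
\]
\end{thm}

The hypothesis $n-s\to\infty$ cannot be dropped. Two disjoint cliques of orders $\fl{n/2}$ and $\ce{n/2}$, joined by $\fl{n/2}+1$ edges, show that $f_3(n,n-4,1)\le(1+o(1))n^3/24$. The formula would give $n^3/16$.

\section{Proofs}
Throughout, $n$ is large and $\alpha=n-s$. Thus $\tau_k(G)\ge s$ if and only if every vertex set inducing a $K_k$-free graph has at most $\alpha$ vertices.

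\subsection{Lemmas}
Consider a partition $V(G)=A\cup B$, and put $a=|A|$, $b=|B|$ and $d=a-b$. If $Z$ is one of the parts, then $Z'$ is the other one. An edge inside a part is \emph{inner}, and a non-adjacent pair meeting both parts is \emph{missing}. Let $x$ be the number of inner edges, $m$ the number of missing pairs, and $\Nin$ the number of triangles inside the parts.

For $v\in Z$, let $\din(v)$ and $\dcr(v)$ be its numbers of neighbors in $Z$ and in $Z'$, and let $m(v)=|Z'|-\dcr(v)$. Put $\Delta=\max_v\din(v)$. If $e(G)=t_2(n)+t$, then
\begin{equation}\label{eq-edges}
m+\fl{d^2/4}=x-t.
\end{equation}

The first lemma uses the averaging argument of Balogh et al.\ \cite{BBCLMS}, which builds on work of F\"uredi \cite{F15}.

\begin{lemma}\label{lem-cut}
If $e(G)>t_2(n)$ and $A\cup B$ is a maximum cut, then $x\le6N_3(G)/n$, and $\din(v)\le\dcr(v)$ for all $v$.
\end{lemma}
\begin{proof}
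The cut between $N(v)$ and its complement has $2e(N(v))+\sum_{u\notin N(v)}\deg(u)-e(G)$ inner edges. Summing over $v$ gives
\[
nx\le6N_3(G)+\sum_u\deg(u)(n-\deg(u))-ne(G)\le6N_3(G).
\]
The second statement holds because moving $v$ to the other part does not enlarge the cut.
\end{proof}

Next we add a triangle count to the standard greedy proof of Tur\'an's theorem.

\begin{lemma}\label{lem-turan}
Let $q\ge1$, and let $F$ be a graph with $N$ vertices and independence number at most $p$. Put $D=e(F)-qN+\binom{q+1}2p$. Then $D\ge0$ and
\[
N_3(F)\ge\binom q2N-2\binom{q+1}3p-q^3D.
\]
If $D=0$, then $F$ is a disjoint union of $p$ cliques, each of order $q$ or $q+1$.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=0$ being clear. Let $Q$ be the closed neighborhood of a vertex of minimum degree. Put $j=|Q|$, and let $\nu$ be the number of non-edges in $Q$. At least $j(j-1)-e(Q)=\binom j2+\nu$ edges meet $Q$, and $F-Q$ has independence number at most $p-1$. Passing from $(F,p)$ to $(F-Q,p-1)$ therefore lowers $D$ by some integer
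\[
\delta\ge\tfrac12(j-q)(j-q-1)+\nu\ge0.
\]
If $\delta=0$, then $Q$ is a component and a clique of order $q$ or $q+1$. It contains $\binom j3=\binom q2j-2\binom{q+1}3$ triangles. If $\delta\ge1$, then $j\le q+1+\delta\le(q+2)\delta$, so $\binom q2j\le q^3\delta$. In both cases the assertions follow by induction.
\end{proof}

Our main tool counts triangles by measuring how far each neighborhood is from equality in a bound of this type.

\begin{dfn}
Given integers $q\ge1$, $c_A$ and $c_B$, put $\psi_Z(X)=e(X)-q|X|+c_Z$ for $Z\in\{A,B\}$ and $X\subseteq Z$. The triple $(q,c_A,c_B)$ is \emph{admissible} if all these numbers are nonnegative. Let
\[
\psi(v)=\psi_Z(N(v)\cap Z)\ \text{ for }v\in Z',\qquad\Psi=\sum_{v\in V(G)}\psi(v),\qquad y_Z=\psi_Z(Z),\qquad y=y_A+y_B.
\]
\end{dfn}

\begin{lemma}\label{lem-psi}
For an admissible triple the following hold.
\begin{itemize}
\item[(a)] $N_3(G)=2q(e(G)-x)-bc_A-ac_B+\Psi+\Nin$.
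\item[(b)] $\psi(v)\ge y_Z-\sum_{u\in Z\setminus N(v)}(\din(u)-q)$ for every $v\in Z'$.
\item[(c)] $\sum_{v\in Z'}\psi(v)\ge y_Z(|Z'|-m)$.
\item[(d)] $(\din(u)-q)\dcr(u)\le\Psi+m$ for every $u$, and $y\min\{a,b\}\le\Psi+2m\Delta$.
\end{itemize}
In particular, if $A\cup B$ is a maximum cut, $q=O(1)$, $m=O(n)$ and $a,b\ge n/3$, then
\begin{equation}\label{eq-boot}
\Delta=O(\sqrt{\Psi+n})\qquad\text{and}\qquad y=O(\Delta+\Psi/n).
\end{equation}
\end{lemma}
\begin{proof}
A vertex $v\in Z'$ forms a triangle with exactly $\psi(v)+q\dcr(v)-c_Z$ edges of $Z$. Summing over all vertices gives (a).

Removing $u$ from a set $X\subseteq Z$ lowers $\psi_Z(X)$ by $|N(u)\cap X|-q$, which is at most $\din(u)-q$. This gives (b). Since $\psi_Z(Z\setminus\{u\})\ge0$, we have $\din(u)-q\le y_Z$ for $u\in Z$. So summing (b) over $v$ gives (c), and using $\din(u)\le\Delta$ instead gives the second part of (d).

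Finally, let $u\in Z$ and $v\in N(u)\cap Z'$. Removing $u$ from $N(v)\cap Z$ and using admissibility shows that $\din(u)-m(v)-q\le\psi(v)$. Summing over these $v$ gives the first part of (d). For a maximum cut we have $\din(u)\le\dcr(u)$, so (d) implies \eqref{eq-boot}.
\end{proof}

The next lemma verifies the covering condition in our constructions.

\begin{lemma}\label{lem-cover}
Let $G[A]$ and $G[B]$ have independence numbers $\alpha_A$ and $\alpha_B$, with $\alpha_A+\alpha_B\le\alpha$. Suppose that every triangle-free subset of a part has at most $\alpha$ vertices, and that $3m(v)\le\min\{\alpha_A,\alpha_B\}$ for all $v$. Then $\tau_3(G)\ge n-\alpha$.
\end{lemma}
\begin{proof}
Let $U$ be triangle-free. If $U$ lies in one part or contains no inner edge, then $|U|\le\alpha$. Otherwise, by symmetry, $U$ contains an edge $uu'$ of $A$ and a vertex $v\in B$. Then $U\cap A\cap N(v)$ is independent, and no vertex of $U\cap B$ is adjacent to both $u$ and $u'$. Hence $|U|\le\alpha_A+m(v)+m(u)+m(u')\le\alpha$.
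\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
All implied constants in this subsection are absolute. Put $h=h(n,s,t)$ and $\sigma=n-2s\ge1$. For $a\ge n/2$ and $d=2a-n$ we have
\[
\mu(a)=s-t-\fl{d^2/4}\le s-1\qquad\text{and}\qquad\mu(a)-\mu(a+1)=d+1.
\]
In particular, $\mu(n^+)\le2n^+-n=O(\sqrt n)$. Define
\[
L(a,0)=s(n-a)-\mu(a),\qquad L(a,s_2)=s(n-a)+s_2d-2\mu(a)\quad\text{for }s_2\ge1.
\]

\begin{lemma}\label{lem-L}
Let $\ce{n/2}\le a\le n^+$.
\begin{itemize}
\item[(a)] If $s_1,s_2,j\ge0$ are integers with $s_1+s_2=s$ and $s_1\le\fl{a/2}+j$, then $L(a,s_2)\ge h-jd$.
\item[(b)] If $d\ge2$, then $P(a)-P(a-1)$ equals $(d-\sigma)/2$ for even $a$, and $(3d-\sigma)/2-1$ for odd $a$.
\end{itemize}
\end{lemma}
\begin{proof}
If $2s>n^+$, then $L(a,s_2)\ge P(a)-(s_1-\fl{a/2})d\ge h-jd$. Now let $2s\le n^+$, so that $h=L(n^+,0)$. For $a<n^+$ we have $d+1\le\mu(a)\le s-1$, and so
\[
L(a,0)-L(a+1,0)=s-d-1>0,\qquad L(a,1)-L(a+1,0)=s-1-\mu(a)\ge0.
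\]
Also $L(n^+,1)-L(n^+,0)=2n^+-n-\mu(n^+)\ge0$. Since $L(a,s_2)\ge L(a,1)$ for $s_2\ge1$, this proves (a). Part (b) follows by substituting $\mu(a-1)-\mu(a)=d-1$ and $a-s=(\sigma+d)/2$ into the definition of $P$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-main}]
If $2s\le n^+$, take $a=n^+$ and add $s$ disjoint edges to the part $A$ of $K_{a,n-a}$. For $\mu(a)=O(\sqrt n)$ of these edges, delete one edge between it and $B$. The result has $h$ triangles, and Lemma~\ref{lem-cover} shows that $\tau_3\ge s$.

If $2s>n^+$, take $a$ with $P(a)=h$. By Lemma~\ref{lem-L}(b) we have $d\le\sigma$, that is, $a\le\alpha$. Add $s_1=\fl{a/2}$ disjoint edges to $A$ and $s_2=s-s_1$ disjoint edges to $B$. This is possible because $\fl{a/2}+\fl{b/2}\ge s$. Choose $\mu(a)\le s-1\le s_1s_2$ distinct pairs, each consisting of an inner edge of $A$ and an inner edge of $B$. For each pair, delete one edge between its two members. This leaves $h$ triangles.

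If $\sigma>3(2n^+-n)$, then $P$ is strictly decreasing by Lemma~\ref{lem-L}(b), so $a=n^+$ and $\mu(a)=O(\sqrt n)$. Otherwise $s_1,s_2\ge n/5$, and we choose the pairs so that each inner edge is in at most three of them. In either case Lemma~\ref{lem-cover} applies.

Now let $(n,s,t)$ be exceptional. Then $\sigma\le2$, so Lemma~\ref{lem-L}(b) gives $h=P(a)$ with $a=\ce{n/2}$. Here $b$ is odd and $\alpha=b+1$. Add maximum matchings to both parts of $K_{a,b}$. They have $s$ edges in total and leave one vertex $v_0\in B$ uncovered. Add an edge $ww'$ joining two matching edges $uw$ and $u'w'$ of $A$. We must now delete $\mu(a)+1\in\{b-1,b\}$ edges. For each matching edge $vv'$ of $B$, delete $wv$ and $w'v'$. If one more deletion is needed, delete an edge $u_1v_1$, where $u_1\in A\setminus\{u,w,w',u'\}$ and $v_1\in B$ are both matched. Each deletion destroys two triangles on matching edges, and the only triangle on $ww'$ is $ww'v_0$. So there are $P(a)-2+1=h-1$ triangles.

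It remains to show that every triangle-free set $U$ has at most $\alpha$ vertices. The independence numbers of the parts satisfy $\alpha_A+\alpha_B=\alpha$, and $a\le\alpha$. So we may assume that $U$ meets both parts and contains an inner edge.
\begin{itemize}
\item Suppose that $U$ contains an edge of $B$. Then $U\cap A\subseteq\{w,w',u_1\}$. If $u_1\in U$, then $U\cap B$ spans only one edge, and $|U|\le\alpha_B+4\le\alpha$. Otherwise $U$ is a proper subset of $B\cup\{w,w'\}$, so $|U|\le b+1=\alpha$.
\item Suppose that $U$ contains an edge of $A$ not on the path $uww'u'$. Then $|U\cap B|=1$ and $|U\cap A|\le\alpha_A+2$.
\item Otherwise all inner edges in $U$ lie on the path. Then $v_0\notin U$, so $|U\cap B|\le\alpha_B-1$. Every vertex of $B$ forms a triangle with $uw$ or with $u'w'$. Hence $U$ omits a vertex of the path, and $|U\cap A|\le\alpha_A+1$.\qedhere
\end{itemize}
\end{proof}

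\begin{proof}[Proof of the lower bound in Theorem \ref{thm-main}]
Let $G$ have $t_2(n)+t$ edges, with $\tau_3(G)\ge s$ and $N_3(G)\le h$. Take a maximum cut with $a\ge b$. Since $h\le sn/2+s$, Lemma~\ref{lem-cut} and \eqref{eq-edges} give $x,m=O(n)$ and $d=O(\sqrt n)$.

A set meeting all inner edges meets all triangles. So there are integers $s_A,s_B\ge0$ with $s_A+s_B=s$ such that $G[Z]$ has vertex cover number at least $s_Z$ for both parts $Z$. Every $X\subseteq Z$ then spans at least $s_Z-|Z\setminus X|$ edges, so the triple $(1,a-s_A,b-s_B)$ is admissible. For this triple $y_Z=e(Z)-s_Z$, $y=x-s$ and $m=\mu(a)+y$. Lemma~\ref{lem-psi}(a) reads
\begin{equation}\label{eq-id}
N_3(G)=s_Ab+s_Ba-2m+\Psi+\Nin=sb+s_Bd-2m+\Psi+\Nin.
\end{equation}
It follows that $\Psi=O(n^{3/2})$, so $y=O(n^{3/4})$ by \eqref{eq-boot}. Lemma~\ref{lem-turan} with $q=2$ gives $e(Z)\ge3s_Z-|Z|$, and hence
\begin{equation}\label{eq-sZ}
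2s_Z\le|Z|+y,\qquad\text{so}\qquad s_A,s_B\le n/4+o(n).
\end{equation}

By Lemma~\ref{lem-psi}(c) we have $\Psi\ge y(b-m)$. If $s_B=0$, then every $u\in A$ satisfies
\[
\psi(u)=m(u)+e(N(u)\cap B)\ge m(u)+y_B(1-m(u)),
\]
and the bound improves to $\Psi\ge m+y(b-m)$. In both cases,
\begin{equation}\label{eq-L}
N_3(G)\ge L(a,s_B)+y(b-m-2).
\end{equation}

If $y=0$, then the inner edges form a matching of size $s$, and $a\le n^+$ because $\mu(a)=m\ge0$. Lemma~\ref{lem-L}(a) with $j=0$ then gives $N_3(G)\ge h$. From now on assume that $y\ge1$.

\begin{claim}\label{cl-corner}
We have $a\le n^+$, $\sigma=o(n)$, $m=n/2+o(n)$ and $\Psi=o(n)$.
\end{claim}
\begin{proof}
Suppose that $a>n^+$. Then $\mu(a)\le-(a-n^+)$, so $m\le y$ and $a-n^+\le y$. By \eqref{eq-sZ}, $s_A\le\fl{n^+/2}+y$. Lemma~\ref{lem-L}(a) gives
\[
s_Ab+s_Ba\ge L(n^+,s_B)-ys_A\ge h-y\,(s_A+O(\sqrt n)).
\]
Now \eqref{eq-id} yields $N_3(G)\ge h+y(b-y-s_A-O(\sqrt n))>h$, a contradiction. Thus $a\le n^+$.

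By \eqref{eq-sZ} and Lemma~\ref{lem-L}(a), $L(a,s_B)\ge h-yd$. So \eqref{eq-L} forces $b-m\le d+2$. On the other hand,
\begin{equation}\label{eq-bm}
b-m=\frac{\sigma-d}2+\fl{d^2/4}+t-y.
\end{equation}
Therefore $d=O(\sqrt y)$ and $\sigma=O(y)=o(n)$. Also $b-d-2\le m\le s+y$, so $m=n/2+o(n)$.

Since $s=n/2-o(n)$, \eqref{eq-sZ} shows that $s_B\ge1$. Hence \eqref{eq-id} gives
\[
\Psi\le h-L(a,s_B)+2y\le y(d+2)=O(y^{3/2}).
\]
Thus $\Psi=O(n^{9/8})$. Then $y=O(n^{9/16})$ by \eqref{eq-boot}, and so $\Psi=O(n^{27/32})$.
\end{proof}

In particular $2s>n^+$, so $P(a)\ge h$. For $u\in Z$ we have $\psi(u)\ge m(u)-s_{Z'}$. Hence $m(u)\le n/4+o(n)$ for every vertex $u$.

\begin{claim}\label{cl-structure}
We have $y=1$. For one part $Z$, the graph $G[Z]$ consists of disjoint edges, isolated vertices and one further component, which is a path $uww'u'$ or a triangle $uww'$. The edges inside $Z'$ form a matching of size $s_{Z'}$.
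\end{claim}
\begin{proof}
Let $Z$ be a part with $y_Z\ge1$. Call $v\in Z'$ \emph{typical} if $\psi(v)=0$ and $m(v)=1$. If $m(v)=0$, then $\psi(v)=y_Z\ge1$. As $\Psi=o(n)$ and $m=|Z'|+o(n)$, all but $o(n)$ vertices of $Z'$ are typical.

Let $W$ be the set of vertices of $Z$ that are non-adjacent to some typical vertex. Then $W$ meets all but $o(n)$ missing pairs. The bound on $m(u)$ shows that $|W|\ge2$.

For $w\in W$ we have $\psi_Z(Z\setminus\{w\})=0$. So $G[Z]-w$ has $s_Z-1$ edges, and its vertex cover number is at least $s_Z-1$. Hence these edges form a matching, and $\din(w)=y_Z+1\ge2$. If $w'\in W\setminus\{w\}$, then $w$ has degree at most one in $G[Z]-w'$. It follows that $ww'$ is an edge, that $\din(w)=2$, and that $y_Z=1$. So $W$ is a clique with at most three vertices. Since the edges of both $G[Z]-w$ and $G[Z]-w'$ form matchings, $G[Z]$ has the stated form.

If also $y_{Z'}\ge1$, then three vertices of $Z'$ meet all but $o(n)$ missing pairs as well. This would give $m\le9+o(n)$, which is false. So $y_{Z'}=0$.
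\end{proof}

Let $\theta=1$ and $u'=u$ in the triangle case, and let $\theta=0$ in the path case. Then $G[Z]$ has $2s_Z-\theta$ non-isolated vertices. Let $z$ be the number of isolated vertices of $G[Z']$. By \eqref{eq-id},
\begin{equation}\label{eq-kappa}
N_3(G)=P(a)-2+\kappa,\qquad\text{where}\quad\kappa=(\fl{a/2}-s_A)d+\Psi+\theta.
\end{equation}
Each $v\in Z'$ with $m(v)=0$ has $\psi(v)=1$. So \eqref{eq-bm} gives
\begin{equation}\label{eq-rho}
\Psi\ge|Z'|-m\ge b-m\ge\fl{\sigma/2}+t-1.
\end{equation}

\begin{claim}\label{cl-cost}
We have $\Psi\ge\max\{1,z\}$. If $\Psi=1$ and $\theta=0$, then $z=1$ and $|Z'|<\alpha$.
\end{claim}
\begin{proof}
For a vertex of $Z$, the value of $\psi$ is the number of components of $G[Z']$ in which it has no neighbor. Hence $\Psi=\sum_K\operatorname{cost}(K)$, where $K$ runs over the components of $G[Z']$ and
\[
\operatorname{cost}(K)=\sum_{v\in K}\psi(v)+\#\{\text{vertices of $Z$ with no neighbor in $K$}\}.
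\]
Let $W_0$ be the set of vertices of degree two in $G[Z]$. By Lemma~\ref{lem-psi}(b), a vertex $v\in Z'$ adjacent to all of $W_0$ has $\psi(v)\ge1$. Consequently:
\begin{itemize}
\item a single vertex has cost at least $1$;
\item an edge completely joined to all but at most one vertex of $W_0$ has cost at least $1$;
\item an edge completely joined to all of $W_0$ has cost at least $2$.
\end{itemize}
In particular $\Psi\ge z$.

Some component $K$ is completely joined to $\{u,w\}$. Indeed, otherwise choose from each component a vertex that is not adjacent to both $u$ and $w$. Add to these a set of $|Z|-s_Z+1$ vertices of $Z$ whose only edge is $uw$. The result is a triangle-free set of size $\alpha+1$, which is impossible. Likewise, some component $K'$ is completely joined to $\{u',w'\}$. Both have cost at least $1$, so $\Psi\ge1$.

Let $\Psi=1$ and $\theta=0$. Then $K=K'$, and this component is a single vertex, so $z=1$. Every edge of $G[Z']$ has cost $0$, so none is completely joined to $w$. Thus $Z'\cup\{w\}$ is triangle-free, and $|Z'|<\alpha$.
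\end{proof}

\noindent\textbf{Case 1:} $s_A>\fl{a/2}$.

Then $Z=A$, $\theta=1$ and $2s_A=a+1$, so $z=\sigma+1$. Hence $N_3(G)\ge P(a)+\sigma-d$. If $d\le1$, this is at least $h$, and it exceeds $h$ when $\sigma\ge2$. If $d\ge2$, it equals $P(a-1)+(\sigma+d)/2-1$ by Lemma~\ref{lem-L}(b), and this exceeds $h$.

\medskip
\noindent\textbf{Case 2:} $s_A\le\fl{a/2}$.

Then $\kappa\ge\Psi\ge1$, so $N_3(G)\ge h-1$. Suppose that equality holds. Then $P(a)=h$, $\Psi=1$, $\theta=0$ and $(\fl{a/2}-s_A)d=0$. By Claim~\ref{cl-cost}, $z=1$, so $|Z'|$ is odd, and $|Z'|<\alpha$. Since $A$ is triangle-free, $a\le\alpha$, that is, $d\le\sigma$. By \eqref{eq-rho}, $\fl{\sigma/2}+t\le2$.
\begin{itemize}
\item If $\sigma=1$, then $d=1$ and $a=\alpha$, so $Z'=B$. Hence $b$ is odd, $n\equiv3\pmod4$, and $t\le2$.
\item If $\sigma=2$, then $t=1$ and both parts have odd size. If $d=2$, then $P(a)=P(a-1)+1>h$. So $d=0$ and $n\equiv2\pmod 4$.
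\item If $\sigma=3$, then $d\ge1$, so $s_A=\fl{a/2}$. Equality in \eqref{eq-rho} forces $Z'=B$. Exactly $\sigma=3$ vertices have inner degree $0$, and at most one of them is in $A$. This contradicts $z=1$.
\end{itemize}
So $N_3(G)=h-1$ only if $(n,s,t)$ is exceptional.

\medskip
Finally, let $\sigma\ge6$. Then $N_3(G)>h$ in Case 1, and also in Case 2, where $\kappa\ge3$ by \eqref{eq-rho}. So every extremal graph has $y=0$, which is the last assertion of the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm-large}}
Implied constants in this subsection depend only on $\varepsilon$, and $C$ is chosen large compared with them. We have $q=O(1)$, $p=\Omega(n)$ and $x_0=O(n)$, and $\Phi:=\Phi(n,s,t)=x_0n/2+O(n)$.

\begin{proof}[Proof of the upper bound]
Let $A$ consist of $p$ cliques of $H$ of order $q$ or $q+1$. Let $B$ consist of the rest of $H$, and join $A$ to $B$ completely. Triangle-free subsets of $A$ or $B$ have at most $2p+\iota=\alpha$ vertices. So by Lemma~\ref{lem-cover}, we may delete any cross edges forming a graph of bounded maximum degree and still have $\tau_3\ge s$.

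We can always arrange that $|a-b|\le1$, and then delete $x_0-t$ edges in this way. This leaves at most $x_0\ce{n/2}+N_3(H)=\Phi+O(n)$ triangles.

Now assume \eqref{eq-generic} and take $a=a_0$. Then $d=O(\sqrt n)$. By the maximality of $a_0$, the number $m$ of edges to be deleted is at most $d$. The parts must contain $(\ell+\iota+d)/2$ and $(\ell-\iota-d)/2$ copies of $K_{q+1}$, and by \eqref{eq-generic} both numbers lie between $m$ and $p$. Delete $m$ cross edges whose $2m$ ends lie in distinct copies of $K_{q+1}$. With $c_A=\binom{q+1}2p$ and $c_B=c_A+\iota q$ we have $\psi(v)=0$ for all $v$. The identity in Lemma~\ref{lem-psi}(a), whose proof does not use admissibility, shows that there are exactly $\Phi$ triangles.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $G$ have $t_2(n)+t$ edges, with $\tau_3(G)\ge s$ and $N_3(G)\le\Phi$. Take a maximum cut. As before, $x,m=O(n)$ and $|d|=O(\sqrt n)$.

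The union of an independent subset of $A$ and an independent subset of $B$ is triangle-free. So the independence numbers of the parts satisfy $\alpha_A+\alpha_B\le\alpha$. Name the parts so that $\alpha_A\le\alpha_B$. Then $\alpha_A=p-j$ for some $j\ge0$, and $\alpha_B\le p+\iota+j$. Put
\[
c_A=\binom{q+1}2(p-j),\qquad c_B=\binom{q+1}2p+\iota q+j.
\]

\begin{claim}\label{cl-adm}
The triple $(q,c_A,c_B)$ is admissible. If $\iota=1$ and $j=y_B=0$, then $G[B]$ has an isolated vertex.
\end{claim}
\begin{proof}
For subsets of $A$, apply Lemma~\ref{lem-turan}. Let $X\subseteq B$. For $i=1,\dots,q$, let $I_i$ be a maximum independent subset of $X_{i-1}:=X\setminus(I_1\cup\dots\cup I_{i-1})$. Every vertex of $X_i$ has a neighbor in $I_i$. Therefore
\[
e(X)\ge\sum_{i=1}^q|X_i|=q|X|-|I_1|-(q-1)(|I_1|+|I_2|)-\sum_{i=3}^q(q+1-i)|I_i|.
\]
We have $|I_1|\le p+\iota+j$. Since $I_1\cup I_2$ is triangle-free, $|I_1|+|I_2|\le2p+\iota$, and so $|I_i|\le p$ for $i\ge2$. Substituting these bounds gives $e(X)\ge q|X|-c_B$.

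Suppose that $\iota=1$, $j=0$, and equality holds for $X=B$. Then $|I_1|=p+1$ and $|I_2|=p$, and every vertex of $B\setminus I_1$ has exactly one neighbor in $I_1$. So some $w\in I_1$ has no neighbor in $I_2$. As $|I_1\cup I_2|=\alpha$, every $v\in B\setminus(I_1\cup I_2)$ forms a triangle with a vertex of $I_1$ and a vertex of $I_2$. Thus the neighbor of $v$ in $I_1$ is not $w$, and $w$ is isolated in $G[B]$.
\end{proof}

From the definitions, $x-x_0=y+j\big(\binom{q+1}2-1\big)\ge0$. By Lemma~\ref{lem-psi}(a),
\begin{equation}\label{eq-id2}
N_3(G)-\Phi=\Psi+j\Big(\binom{q+1}2b-a\Big)-2q(x-x_0)-\iota q(a-a_0)+\Nin-N_3(H).
\end{equation}
Since $ab\ge e(G)-x$, the definition of $a_0$ gives $a-a_0\le x-x_0$. The graph of inner edges has independence number at most $\alpha$, so Lemma~\ref{lem-turan} gives $\Nin\ge N_3(H)-O(x-x_0+1)$. As $\binom{q+1}2\ge3$, we obtain
\begin{equation}\label{eq-gap}
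0\ge N_3(G)-\Phi\ge\Psi+jn/2-O(x-x_0+1).
\end{equation}
In particular $N_3(G)\ge\Phi-O(n)$, which completes the proof of the first assertion.

\begin{claim}\label{cl-bounded}
We have $j=0$, and $\Delta$, $y$ and $\Psi$ are all $O(1)$.
\end{claim}
\begin{proof}
By \eqref{eq-gap}, $\Psi=O(n)$ and $j=O(1)$. So $y=O(\sqrt n)$ by \eqref{eq-boot}, and $x-x_0=O(\sqrt n)$. Now \eqref{eq-gap} gives $j=0$ and $\Psi=O(y+1)=O(\sqrt n)$. Every vertex $u$ has $\psi(u)\ge p-q\dcr(u)$, so $\dcr(u)=\Omega(n)$. Lemma~\ref{lem-psi}(d) then gives $\Delta=O(1)$ and $y=O(1)$. Hence $\Psi=O(1)$.
\end{proof}

\begin{claim}\label{cl-y0}
If \eqref{eq-generic} holds, then $y=0$.
\end{claim}
\begin{proof}
Let $W=\{u:\din(u)>q\}$. Removing an independent set $I\subseteq W\cap Z$ from a part $Z$ lowers $\psi_Z$ by at least $|I|$. So $|I|\le y_Z$, and therefore $|W|\le(\Delta+1)y=O(1)$.

Suppose that $y_Z\ge1$, and let $S=\{v\in Z':\din(v)<q\}$. By Lemma~\ref{lem-psi}(b), every $v\in Z'$ with $\psi(v)=0$ has a non-neighbor in $W\cap Z$. By the same inequality, each $u\in W\cap Z$ satisfies $\psi(u)\ge|S\setminus N(u)|-\Delta|W|$. Hence
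\[
|S|\le\Psi+\sum_{u\in W\cap Z}(\psi(u)+\Delta|W|)=O(1).
\]
On the other hand, $q(|Z'|-|S|)\le2e(Z')=2q|Z'|-q(q+1)p+O(1)$. Therefore
\[
|S|\ge(q+1)p-|Z'|-O(1)\ge\tfrac12(2p-\ell-|d|)-O(1)\ge\sqrt n
\]
by \eqref{eq-generic}, a contradiction.
\end{proof}

Assume \eqref{eq-generic}. Then $x=x_0$, and so $a\le a_0$. If $\iota=1$, remove from $B$ the isolated vertex given by Claim~\ref{cl-adm}. Both parts now induce graphs with independence number at most $p$ that have $D=0$ in Lemma~\ref{lem-turan}. So the inner edges of $G$ form a copy of $H$, and $\Nin=N_3(H)$. Finally, \eqref{eq-id2} gives $N_3(G)\ge\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-cliques}}
Put $r=k-1$. We use two known results.

\begin{thm}[Balogh et al.\ \cite{BBCLMS}]\label{thm-far}
Let $x\ge1$. If an $n$-vertex graph $G$ cannot be made $r$-partite by deleting fewer than $x$ edges, then
\[
N_{r+1}(G)\ge\frac{n^{r-1}}{{\rm e}^{2r}\,r!}\Big(e(G)+x-\Big(1-\frac1r\Big)\frac{n^2}2\Big).
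\]
\end{thm}

\begin{thm}[Lov\'asz and Simonovits \cite{LS83}]\label{thm-LS}
If $r\ge2$ is fixed and $1\le t=o(n^2)$, then $f_{r+1}(n,1,t)=(1+o(1))\,t\,(n/r)^{r-1}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-cliques}]
Write $\bar t=\bar t(n,\alpha)$. Then $\bar t\ge1$ and $ns/(2\alpha)\le\bar t\le n^2/(2\alpha)=o(n^2)$.

For the lower bound, clearly $f_k(n,s,t)\ge f_k(n,1,t)$. Let $G$ have more than $t_r(n)$ edges, with $\tau_k(G)\ge s$ and $N_k(G)\le\bar t\,(n/r)^{r-1}$. By Theorem~\ref{thm-far}, $G$ has an $r$-partition with $O(\bar t)$ edges inside the parts, which we again call inner. Since $e(G)>t_r(n)$, the parts have size $n/r+o(n)$, and there are $O(\bar t)$ missing pairs.

Let $W$ be the set of vertices lying in more than $n/\sqrt\alpha$ missing pairs. Then $|W|=O(\bar t\sqrt\alpha/n)$. A set containing no inner edge is $K_k$-free, so it has at most $\alpha$ vertices. By Tur\'an's theorem, the number of inner edges avoiding $W$ is at least
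\[
\bar t(n-|W|,\alpha)\ge\bar t-|W|n/\alpha=(1-o(1))\,\bar t.
\]
Each of them lies in at least $(n/r-o(n))^{r-1}-O(\bar t\,n^{r-3})$ copies of $K_k$ with no other inner edge. So $N_k(G)\ge(1-o(1))\,\bar t\,(n/r)^{r-1}$.

For the upper bound, by passing to subsequences it suffices to treat three cases.

\medskip
\noindent\textbf{Case 1:} $t=\Omega(n^2)$.

Then $f_k(n,1,t)=\Omega(n^k)$ by Theorem~\ref{thm-far}. Take a graph attaining $f_k(n,1,t)$ and split its vertices into $\fl{\alpha/r}$ nearly equal sets. Add the $o(n^2)$ edges needed to make these sets cliques, and delete the same number of edges between them. Now every $K_k$-free set has at most $r\fl{\alpha/r}\le\alpha$ vertices, and only $o(n^k)$ copies of $K_k$ were created.

\medskip
\noindent\textbf{Case 2:} $t=o(n^2)$ and $s\to\infty$.

Put $p=\fl{\alpha/r}-r^2$. Split each part $V_i$ of $T_r(n)$ into nearly equal sets $Q_{i,1},\dots,Q_{i,p}$, and make them cliques. This adds $x=\bar t(n,rp)$ edges. Merging the two smallest cliques of a graph attaining $\bar t$, repeated $O(1)$ times, shows that
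\[
\bar t\le x\le\bar t+O(n^2/\alpha^2)=\bar t\,(1+O(1/\alpha+1/s)).
\]
If $x<t$, add $t-x$ more edges inside $V_1$, keeping the maximum inner degree $o(n)$. If $x\ge t$, delete $x-t$ edges, each joining $Q_{i,j}$ to $Q_{i',j}$ for some $j$ and some $i\ne i'$. There are enough such edges, since $uv\ge\binom u2+\binom v2$ for positive integers $u,v$ with $|u-v|\le1$.

Let $U$ be $K_k$-free. Let $u_i$ be the $r$-th largest of the numbers $|U\cap Q_{i,j}|$, $1\le j\le p$. All these numbers are at most $r$, so $|U\cap V_i|\le pu_i+r^2$. Choose distinct $j_1,\dots,j_r$ greedily with $|U\cap Q_{i,j_i}|\ge u_i$. These intersections together form a clique, so $\sum_iu_i\le r$. Hence $|U|\le rp+r^3\le\alpha$, and $\tau_k\ge s$.

There are $\max\{x,t\}=o(n^2)$ inner edges, and the maximum inner degree is $o(n)$. So the number of copies of $K_k$ with two or more inner edges is $o(\max\{x,t\}\,n^{r-1})$. In total there are at most $(1+o(1))\max\{\bar t,t\}(n/r)^{r-1}$ copies of $K_k$, and Theorem~\ref{thm-LS} finishes this case.

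\medskip
\noindent\textbf{Case 3:} $t=o(n^2)$ and $s$ is constant.

Here $\bar t=s$. Add $s$ disjoint edges to one part of $T_r(n)$. Then either add $t-s$ further inner edges as in Case 2, or delete $s-t$ cross edges. The resulting graph has $s$ disjoint copies of $K_k$, and the count from Case 2 applies.
\end{proof}

\section{Concluding remarks}
For triangles, large $n$ and $t<s$, we have not determined the exact minimum in two situations. The first is $s\ge n/2$ with $s$ within $O(\sqrt n)$ of a number $(1-1/j)n$, where Theorem~\ref{thm-large} leaves an error $O(n)$. The exceptional triples of Theorem~\ref{thm-main} suggest that the answer there is less regular. The second is $s=n-o(n)$. Here we have only the asymptotics of Theorem~\ref{thm-cliques}, and only when $n-s\to\infty$. It would also be interesting to find an exact version of Theorem~\ref{thm-cliques} for $k\ge4$ and $s$ linear in $n$.

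\end{document}
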